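\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dd}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\mathrm{GL}^+}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Discrete-to-continuum limits of planar disclinations\\ without interpenetration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cesana and van Meurs computed the continuum limit of a lattice model for wedge disclinations in which triangles can be flattened or inverted at finite cost. We consider volume potentials that diverge under complete compression, and we require the deformed crystal to be injective.

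Our main result is that the $\Gamma$-limit is the integral of the quasiconvex envelope, restricted to limits of injective maps. This holds for every exponent $p\ge2$, includes logarithmic and power singularities, and needs no polyconvexity assumption. The main ingredient is a regularization of planar homeomorphisms that controls the gradient and controls the Jacobian from both sides. For the same energies on convex planar domains, it also yields density in energy of diffeomorphisms and lower semicontinuity under quasiconvexity.
\end{abstract}

\section{Introduction}

A wedge disclination arises when a sector is removed from a crystal, or inserted into it, and the lattice is closed up again. In a triangular lattice, the simplest examples have a central atom with five or seven neighbors. The strain does not decay away from this atom, which calls for a nonlinear elastic model.

Cesana and van Meurs \cite{CvM} introduced such a model, consisting of nearest-neighbor springs with $p$-growth, a volume potential $\Psi$, and a rotational boundary condition. Their main theorem states that the energy $\Gamma$-converges to $\int QW(\nabla U)$, where $QW$ is the quasiconvex envelope of the energy density $W$ of one triangle. They assume that $\Psi$ is finite and locally Lipschitz, with $p/2$-growth. Hence the limit energy is finite even for the map that sends the whole crystal to a point. In nonlinear elasticity one asks instead that deformations be injective and that
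\begin{equation}\label{blowup}
 \Psi(a)=\infty\ \text{ for } a\le0,\qquad \Psi(a)\to\infty\ \text{ as } a\downarrow0 .
\end{equation}
Kupferman and Maor \cite{KM}, on whose model \cite{CvM} builds, left open the $\Gamma$-limit for potentials that prevent interpenetration. For the effect of a determinant constraint on lattice fracture, see \cite{BG}.

Two known difficulties stand in the way. First, the upper bound requires approximating a Sobolev deformation by piecewise affine homeomorphisms \emph{in energy}, a problem raised by Ball \cite{Ball01}. Approximation in the Sobolev norm is known in the plane \cite{IKO,IO,HP} and has recently been announced in three dimensions \cite{OAI}, but it does not control $\Psi(\det\nabla U)$. Daneri and Pratelli \cite{DP} obtain such control when the given map is bi-Lipschitz. For the three-dimensional neo-Hookean energy there is a Lavrentiev gap \cite{BHMR}.

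Second, the lower bound requires changing the boundary values of a map without creating small determinants. Conti and Dolzmann \cite{CD} prove that $\int QW$ is an upper bound for the relaxation among Sobolev maps, and that it equals the relaxation if $QW$ is polyconvex. Cut-off techniques exist for uniformly bi-Lipschitz \cite{BK} and uniformly quasiconformal \cite{BKa} sequences. In \cite{AFGKK}, lower semicontinuity is proved under a strengthening of quasiconvexity.

Our main result, Theorem \ref{thm}, is the $\Gamma$-limit of the disclination model under \eqref{blowup} and the injectivity constraint. It holds for all $p\ge2$ and any number $n\ge3$ of wedges. The class of densities contains, in the plane, the growth class of \cite[Theorem 2.2]{CD}, and nothing is assumed about $QW$. For sufficiently strong singularities we also treat the model without the injectivity constraint, for which the statement of \cite[Theorem 3.1]{CvM} holds unchanged.

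Both difficulties are overcome by Proposition \ref{p:redraw}. It replaces an arbitrary planar homeomorphism by a locally bi-Lipschitz one, whose gradient and Jacobian are controlled by the local oscillation and local area change of the original map. The constants are absolute. Replacing a map cell by cell is the strategy of \cite{IKO,DP,HP}; the new point is the choice of the cells and the way they are filled. The filling uses tree--cotree decompositions and contour walks, and is related to the rectilinear layouts with prescribed areas in \cite{ABFKKU}.

Section \ref{s:model} defines the model. Section \ref{s:limit} states Theorem \ref{thm} and reduces it to statements that are proved in Section \ref{s:tech}. Section \ref{s:phys} draws consequences, and Section \ref{s:future} lists what remains open.

\section{The lattice energy $E_\e$}\label{s:model}

Fix $2\le p<\infty$ and an integer $n\ge3$, and set $\phi=2\pi/n$. We write $R_\theta$ for the rotation by $\theta$, $\Dd$ for the unit disc and $\GL$ for the $2\times2$ matrices with positive determinant. All maps take values in $\R^2\cong\mathbb C$. An \emph{embedding} is a continuous, injective, orientation-preserving map.

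Let $\Omega$ be the open triangle with vertices $0,e_1,R_{\pi/3}e_1$, and let $\Gamma_1=[0,e_1]$. Following \cite{CvM}, put
\[
 W^{1,p}_\phi(\Omega)=\{U\in W^{1,p}(\Omega): U(R_{\pi/3}x)=R_\phi U(x)\text{ for a.e. }x\in\Gamma_1\}.
\]
For $1/\e\in\mathbb N$, divide $\Omega$ into equilateral triangles of side $\e$. Let $\cB^\phi_\e$ consist of the maps in $W^{1,p}_\phi(\Omega)$ that are affine on each triangle. The energy of \cite{CvM} is $\int_\Omega W(\nabla U)$ on $\cB_\e^\phi$, with
\begin{equation}\label{Wlattice}
 W(A)=\frac1p\sum_{k=0}^5\big||AR_{k\pi/3}e_1|-1\big|^p+\Psi(\det A).
\end{equation}

We allow more general densities. Let $\psi:\R\to[0,\infty]$ satisfy the following.
\begin{itemize}
\item[($\psi1$)] $\psi$ is convex, finite exactly on $(0,\infty)$, and $\psi(a)\to\infty$ as $a\downarrow0$.
\item[($\psi2$)] $\psi(2a)+\psi(a/2)\le C(1+\psi(a))$ for all $a>0$.
\end{itemize}
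Set $F(A)=1+|A|^p+\psi(\det A)$. Our only assumption on $W:\R^{2\times2}\to[0,\infty]$ is
\begin{itemize}
\item[($W$)] $W$ is continuous on $\GL$, and $F/C-C\le W\le CF$.
\end{itemize}
For example, \eqref{Wlattice} satisfies ($W$) if $\Psi=\infty$ on $(-\infty,0]$ and, for $a>0$,
\[
 \Psi(a)=a-1-\log a\qquad\text{or}\qquad
 \Psi(a)=\frac{a^\alpha-1}\alpha+\frac{a^{-\beta}-1}\beta\quad(\alpha\ge1,\ \beta>0).
\]
We often use that, by ($\psi2$), $F(BAB')\le CF(A)$ for $B,B'$ in a compact subset of $\GL$.

Interpenetration concerns the whole crystal, which consists of $n$ rotated copies of the wedge. Let $L$ be the linear map with $Le_1=e_1$ and $LR_{\pi/3}e_1=R_\phi e_1$. The triangles $R_\phi^jL\ov\Omega$ tile a regular $n$-gon, whose interior we call $P$. For $U\in W^{1,p}_\phi(\Omega)$, define the \emph{assembled map} $\hat U\in W^{1,p}(P)$ by
\[
 \hat U(R_\phi^jLx)=R_\phi^jU(x),\qquad x\in\Omega,\ j\in\Z .
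\]
It is \emph{symmetric}, meaning that it commutes with $R_\phi$. We consider two energies,
\begin{align*}
 E_\e(U)&=\int_\Omega W(\nabla U)\qquad\text{if }U\in\cB_\e^\phi\text{ and $\hat U$ is injective on }\ov P,\\
 E_\e^\loc(U)&=\int_\Omega W(\nabla U)\qquad\text{if }U\in\cB_\e^\phi ,
\end{align*}
both extended by $\infty$ to $L^p(\Omega)$. The second is the functional of \cite{CvM} with a singular density. It only forces each triangle to keep its orientation.

\section{Continuum limit}\label{s:limit}

As in \cite{CD}, define
\begin{equation}\label{QW}
 QW(A)=\inf\Big\{\fint_\Dd W(\nabla w): w\text{ Lipschitz},\ w(x)=Ax\text{ on }\partial\Dd\Big\}.
\end{equation}
Jensen's inequality gives $F/C-C\le QW\le W$. By Lemma \ref{l:QW} below, $QW$ is the largest quasiconvex function below $W$, where the value $\infty$ is allowed.

For a domain $D$, let $\cM(D)$ be the set of maps in $W^{1,p}(D)$ that are locally uniform limits of embeddings. Let $\cM_\phi\subset\cM(P)$ consist of the limits of symmetric embeddings. These conditions are topological: no regularity or energy bound is asked of the embeddings. Define
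\begin{align*}
 E(U)&=\int_\Omega QW(\nabla U)\qquad\text{if }U\in W^{1,p}_\phi(\Omega)\text{ and }\hat U\in\cM_\phi,\\
 E^\loc(U)&=\int_\Omega QW(\nabla U)\qquad\text{if }U\in W^{1,p}_\phi(\Omega),
\end{align*}
again extended by $\infty$.

\begin{thm}\label{thm}
Let $n\ge3$ and $2\le p<\infty$, and assume $(\psi1)$, $(\psi2)$ and $(W)$.
\begin{itemize}
\item[(i)] $E_\e$ $\Gamma$-converges to $E$ in $L^p(\Omega)$ as $\e\to0$.
\item[(ii)] If $p>2$ and $\psi(a)\ge c\,a^{-p/(p-2)}$ for some $c>0$ and all small $a>0$, then $E_\e^\loc$ $\Gamma$-converges to $E^\loc$ in $L^p(\Omega)$.
\end{itemize}
In both cases, sequences of bounded energy are precompact in $L^p(\Omega)$.
\end{thm}

\subsection{Classical results}

Besides degree theory and the Jordan--Schoenflies theorem, we use the following facts.

\begin{itemize}
\item[(C1)] If $u\in W^{1,2}$ is a locally uniform limit of continuous open maps, then $\diam u(B)\le\diam u(\partial B)$ for discs $B$. Integration over circles gives
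\[
 \diam u(B(x,r))\le\frac1r\int_{B(x,2r)}|\nabla u|,\qquad
 \big(\diam u(B(x,r))\big)^2\log\frac Rr\le2\pi\int_{B(x,R)}|\nabla u|^2 .
\]
Hence such maps are differentiable a.e.\ by Stepanov's theorem, and bounded families of them are locally equicontinuous. If also $\det\nabla u>0$ a.e., then $u$ maps null sets to null sets and the area formula holds \cite[Chapter 4]{HK}. An embedding of class $W^{1,1}_\loc$ with gradient in a compact subset of $\GL$ is quasiconformal and locally bi-Lipschitz.

\item[(C2)] \cite[Theorem 5.1]{EK}. Let $O\subset\R^2$ be open, $K\subset O$ compact and $\delta'>0$. There is $\delta>0$ with the following property. For every embedding $u$ of $O$ with $|u-\id|\le\delta$, there is an embedding $h$ of $O$ with $|h-\id|\le\delta'$, $h=\id$ on $K$, and $h=u$ outside a compact subset of $O$. By degree, $h(O)=u(O)$.

\item[(C3)] \cite[Theorem 1.1]{DP}. A $\Lambda$-bi-Lipschitz embedding of a bounded open planar set is a limit, uniformly and in $W^{1,2}$, of smooth $C\Lambda^{28/3}$-bi-Lipschitz embeddings.

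\item[(C4)] Let $w:\R^2\to\R^2$ be Lipschitz, with $\det\nabla w>0$ a.e.\ and $w(x)=Ax$ outside $\Dd$. Then the preimage of each point is a continuum \cite[Theorem 1]{Ball81}. By \cite{Youngs}, $w$ is therefore a uniform limit of homeomorphisms of the sphere. In particular $w\in\cM(D)$ for every disc $D$.

\item[(C5)] \cite[Theorem 1]{IS}. Let $D$ be a bounded planar domain and $u\in W^{1,2}(D)$, with $\det\nabla u>0$ a.e.\ and $|\nabla u|^2/\det\nabla u\in L^1(D)$. Then $u=\Theta\circ h$ with $h$ an embedding and $\Theta$ holomorphic.
\end{itemize}

We also use the winding maps $q_m(\rho e^{i\theta})=\rho e^{im\theta}$. Away from $0$, the gradient of $q_m$ lies in $\GL$ and has singular values $1$ and $m$.

\subsection{Proof of Theorem \ref{thm}}

We need three results from Section \ref{s:tech}.
\begin{itemize}
\item Maps of finite energy in $\cM(D)$ are limits of bi-Lipschitz embeddings whose energy does not concentrate (Proposition \ref{p:density}).
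\item Bi-Lipschitz embeddings can be smoothed while keeping their symmetry (Lemma \ref{l:smooth}).
\item The integral of $QW$ is a lower bound along bi-Lipschitz sequences. If the energy does not concentrate, this bound is almost attained after a small change of variables (Proposition \ref{p:relax} and Lemma \ref{l:QW}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{Compactness.} The Poincar\'e inequality holds on $W^{1,p}_\phi(\Omega)$, since this closed subspace contains no nonzero constants \cite[Lemma 4.1]{CvM}. By ($W$), sequences of bounded energy are thus bounded in $W^{1,p}(\Omega)$.

\smallskip
\textbf{$\Gamma$-liminf.} Let $U_\e\to U$ in $L^p(\Omega)$ with $E_\e^\loc(U_\e)$ bounded. Then $U\in W_\phi^{1,p}(\Omega)$. The maps $\hat U_\e$ are piecewise affine with positive Jacobian, so they have positive local degree and are open. By (C1), $\hat U_\e\to\hat U$ locally uniformly and $U$ is differentiable a.e. If $E_\e(U_\e)$ is bounded, it follows that $\hat U\in\cM_\phi$.

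Let $U$ be differentiable at $x$ with positive Jacobian. There are discs $B\ni x$ and $B'\ni U(x)$ such that $\deg(U_\e,B,\cdot)=1$ on $B'$ for small $\e$. Almost every point of $B'$ then has exactly one preimage in $B$. Being open, $U_\e$ is injective on $B\cap U_\e^{-1}(B')$, and so it is bi-Lipschitz on a fixed neighborhood of $x$. Proposition \ref{p:relax}(a) and Lemma \ref{l:QW} give the lower bound in both (i) and (ii).

\smallskip
\textbf{$\Gamma$-limsup in (i).} The $\Gamma$-limsup is lower semicontinuous, so we may approximate in stages. Let $E(U)<\infty$. The dilations $U(\lambda x)/\lambda$ converge to $U$ in $L^p$ and in energy as $\lambda\uparrow1$. We may therefore assume that $\hat U$ is defined on a larger dilate of $P$, where it has finite energy and is a limit of symmetric embeddings.

Let $v_k$ be the symmetric embeddings of a neighborhood of $\ov P$ given by Proposition \ref{p:density}. Fix $\tau>0$ and apply Proposition \ref{p:relax}(b) to $v_k\circ L$ on $\Omega$. The resulting changes of variables are compactly supported in $\Omega$, so they can be copied to all wedges. We obtain a symmetric bi-Lipschitz embedding $v$ of a neighborhood of $\ov P$ with
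\begin{equation}\label{almost}
 \|v\circ L-U\|_{L^\infty(\Omega)}<\tau,\qquad \int_\Omega W(\nabla(v\circ L))<\int_\Omega QW(\nabla U)+\tau .
\end{equation}
By Lemma \ref{l:smooth}(b) and dominated convergence, we may take $v$ smooth.

Let $U_\e\in\cB_\e^\phi$ be the nodal interpolant of $v\circ L$. Then $\hat U_\e\to v$ in $W^{1,\infty}(P)$. Since $P$ is convex and $v$ is bi-Lipschitz, $\hat U_\e$ is injective on $\ov P$ for small $\e$. Hence $E_\e(U_\e)\to\int_\Omega W(\nabla(v\circ L))$.

\smallskip
\textbf{$\Gamma$-limsup in (ii).} Let $E^\loc(U)<\infty$ and dilate as above. By Young's inequality, $|A|^2/\det A\le CF(A)$ on $\GL$, so $\hat U=\Theta\circ h$ by (C5). After a conformal change of variable, the image of $h$ is $\Dd$ or $\mathbb C$, and $h(0)=0$. The homeomorphism $g=h\circ R_\phi\circ h^{-1}$ satisfies $\Theta\circ g=R_\phi\Theta$. It is thus conformal, and being of finite order and fixing $0$, it is a rotation. Conjugation by an embedding preserves the angle, so $g=R_\phi$. Hence $h$ and $\Theta$ are symmetric.

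Near each critical point, $\Theta=y+\zeta^m$ in a conformal coordinate $\zeta$. If the origin is critical, then there $m\equiv1\pmod n$ and $\zeta$ is symmetric. In a small disc about each critical point, precompose $\Theta$ with a radial homeomorphism in $\zeta$ which is a diffeomorphism off the center, is the identity near the boundary, and equals $|\zeta|^{1/m}\zeta/|\zeta|$ near the center. Doing this symmetrically, we get
\[
 \hat U=G\circ u ,
\]
where $u$ is a symmetric embedding and $G$ is symmetric and \emph{tame}. By tame we mean that the map is a smooth, orientation-preserving local diffeomorphism except at isolated branch points, near which it equals $y+q_m\circ\zeta$ for a smooth, orientation-preserving chart $\zeta$. Locally, $\nabla G$ stays in a compact subset of $\GL$. Therefore $u\in W^{1,p}_\loc$ and $F(\nabla u)\in L^1_\loc$.

Apply Proposition \ref{p:density} to $u$, then Proposition \ref{p:relax}(b) to $G\circ v_k\circ L$, and then Lemma \ref{l:smooth}(b) to the inner factor. This yields a symmetric tame map $v$ satisfying \eqref{almost}.

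It remains to fit the branch points to the lattice. Let $\chi$ be a radial cut-off function equal to $1$ near $0$. For small $t>0$, the map $z^m+t\chi(z)z$ has $m-1$ simple critical points, none at $0$, and has positive Jacobian elsewhere. Radial changes of variables near these points and near infinity turn it into a tame map $\pi_m$ that equals $q_m$ outside a disc. Moreover $\pi_m$ commutes with rotations of order $m-1$. At each branch point of $v$, replace $q_m$ by $\rho\,\pi_m(\cdot/\rho)$, symmetrically. The gradients stay in a compact subset of $\GL$ independent of $\rho$, so \eqref{almost} persists for small $\rho$.

Now all branch points have $m=2$, and none is at the origin. A symmetric diffeomorphism close to the identity moves them off the boundaries of the wedges. By Lemma \ref{l:smooth}(a), applied to the charts, we may assume that $v(Lx)=y_j+q_2(x-x_j)$ near each branch point $x_j\in\Omega$ of $v\circ L$.

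For each $\e$, precompose $v\circ L$ with a compactly supported diffeomorphism of $\Omega$ that is $O(\e)$-close to the identity in $C^2$, is a translation on a fixed neighborhood of each $x_j$, and puts the branch points on lattice sites. Let $U_\e$ be the nodal interpolant. Then $U_\e\to v\circ L$ uniformly, and the gradients converge uniformly away from the $x_j$. Near the $x_j$ they stay in a compact subset of $\GL$, by Lemma \ref{l:q2} and the homogeneity of $q_2$. Hence $E_\e^\loc(U_\e)\to\int_\Omega W(\nabla(v\circ L))$.
\end{proof}

\section{Technical steps in the proof of Theorem \ref{thm}}\label{s:tech}

\subsection{Redrawing a homeomorphism}

Let $h$ be an embedding of an open set $O\subset\R^2$, and let $V=h(O)$. Given $s_0>0$ and $\kappa\in(0,1)$, set
\begin{align*}
 s(y)&=\min\{s_0,\tfrac12\dist(y,\R^2\setminus V)\},\\
 r(x)&=\sup\Big\{r\le s_0: B(x,r)\subset O,\ \diam h(B(x,r))\le\kappa\inf_{B(x,r)}s\circ h\Big\}.
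\end{align*}
The condition defining $r$ passes to smaller discs, so $r$ is $1$-Lipschitz. It is positive on $O$.

\begin{prop}[Redrawing]\label{p:redraw}
There are absolute constants $\kappa$ and $C$ with the following property. For all $h$ and $s_0$ there is a locally bi-Lipschitz embedding $v$ of $O$ onto $V$ such that $|v-h|\le s\circ h$ and, for a.e.\ $x\in O$ and $r=r(x)$,
\begin{gather}
 |\nabla v(x)|\le C\Big(1+\frac{\diam h(B(x,r))}r\Big),\label{grad}\\
 \frac1C\,|h(B(x,r/8))|\le r^2\det\nabla v(x)\le C\,|h(B(x,r/2))| .\label{jac}
\end{gather}
\end{prop}

The idea is to tile $V$ at scale $s$, to triangulate $O$ at scale $r$, and to replace the preimage of each tile by a union of triangles. This union may contain arbitrarily many triangles. However, \eqref{grad} allows the image of each triangle to be as long as the whole tile. We can therefore draw the triangles as long thin strips, with widths chosen to give the right areas. The next two lemmas do this.

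Let $\cT$ be a plane tree with $N\ge1$ edges of unit length and degrees at most $3$. Let $\chi:\R/2N\Z\to\cT$ be the unit-speed walk around $\cT$, which traverses each edge twice. The \emph{ribbon} $M$ of $\cT$ is the cylinder $(\R/2N\Z)\times[0,1]$ with $(x,1)$ and $(x',1)$ identified whenever $\chi(x)=\chi(x')$. It is a disc made of $2N$ unit squares. In the coordinates $(x,t)$ its boundary is $\{t=0\}$.

\begin{lem}\label{l:ribbon}
Give the edges of $\cT$ positive weights with sum in $[1/K,K]$, and let $b(x)$ be the weight of the edge containing $\chi(x)$. Let $\gamma:\partial M\to\partial\Dd$ be an orientation-preserving bi-Lipschitz homeomorphism with $b/K\le|\gamma'|\le K$. Then $\gamma$ extends to a bi-Lipschitz homeomorphism $v:M\to\ov\Dd$ with
\[
 |\nabla v|\le C,\qquad b(x)/C\le\det\nabla v(x,t)\le Cb(x),
\]
where $C$ depends only on $K$.
\end{lem}

\begin{proof}
Normalize the weights so that $\omega(x)=\int_0^xb$ satisfies $\omega(2N)=1$. We may assume that $\chi(0)$ is a leaf, which we take as the root.

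\smallskip
\emph{Step 1: boundary speed $b$.} Regard $\chi$ as defined on $[0,2N]$. For $z\in\cT$, let $d(z)\in[0,\frac12]$ be the weighted distance to the root. Let $I_z\subset[0,1]$ be the convex hull of the one, two or three numbers $\omega(x)$ with $\chi(x)=z$. At a vertex $z$, let $m(z)$ be the median of these numbers (their mean, if there are two). Extend $m$ affinely to the edges. Then $m(z)\in I_z$ for all $z$. Indeed, inside an edge the endpoints of $I_z$ are affine in $z$, and at either end of the edge their limits enclose the median.

For $x\in[0,2N]$, write $d=d(\chi(x))$ and $m=m(\chi(x))$. Consider the path that goes vertically from $(\omega(x),0)$ to $(\omega(x),1-d)$, and then horizontally to $(m,1-d)$. Its length is
\[
 \lambda(x)=1-d+|m-\omega(x)|\in[\tfrac12,2].
\]
Let $Z(x,t)$ be the point at arclength $t\lambda(x)$ on this path. Since $\omega$, $d$ and $m$ are $1$-Lipschitz in $x$, the map $Z$ is Lipschitz with an absolute constant.

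On the vertical parts, $Z=(\omega,t\lambda)$. On the horizontal parts, $\partial_tZ=(\pm\lambda,0)$ and $\partial_xZ_2=\mp b$. Here the upper sign applies to the first traversal of an edge, where $\omega\le m$ and $d$ increases, and the lower sign to the second. In all cases
\[
 \det\nabla Z=b\lambda .
\]

We check that the paths fill $[0,1]^2$ without crossing. Note that $\omega(x)\in I_z$ exactly when $z$ lies between the root and $\chi(x)$. A point $(\omega(x),y)$ of the square with $y<1-d(\chi(x))$ therefore lies on one vertical segment and on no horizontal one. If $y\ge1-d(\chi(x))$, it lies on $I_z\times\{1-d(z)\}$ for exactly one $z$. The paths belonging to a fixed $z$ cover this segment. By the choice of the median, they meet only at their common endpoint.

The paths for $x=0$ and $x=2N$ run along the boundary of the square from $(0,0)$ and from $(1,0)$ to $(\frac12,1)$. Gluing them by arclength turns the square into a polyhedral disc $\Sigma$ that does not depend on $\cT$. We have shown that $Z:M\to\Sigma$ is a homeomorphism, with boundary values $\omega:\partial M\to\R/\Z$.

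\smallskip
\emph{Step 2: a collar.} Identify $\partial\Dd$ with $\R/\Z$, and lift $\gamma$ to an increasing function on $\R$. After a rotation, $\gamma(0)=0$. Put
\[
 g=2+\gamma-\omega\in[1,3],\qquad G=g\circ\gamma^{-1}.
\]
Then $G$ is $1$-periodic, and $|G'|\le1+\sup b/\gamma'\le C$. For $-1\le t\le0$ define
\[
 Z(x,t)=\Big(X,\ \frac{t\,g(x)}{G(X)}\Big),\qquad X=\omega(x)-t\,g(x).
\]
This is a composition of three homeomorphisms. First, $(x,t)\mapsto(\omega,tg)$ maps onto the region between the axis and the curve $(\omega,-g)$. Next, the shear $(X,Y)\mapsto(X-Y,Y)$ takes this curve to $(\gamma+2,-g)$, which is the graph of $-G$. Finally, we divide $Y$ by $G(X)$.

Thus $Z$ maps the collar onto $(\R/\Z)\times[-1,0]$. It is $C$-Lipschitz with Jacobian $bg/G(X)\in[b/3,3b]$, and its boundary values are $\omega$ at $t=0$ and $\gamma$ at $t=-1$. Join the two maps and rescale $t\in[-1,1]$ to $[0,1]$. To conclude, compose with a fixed bi-Lipschitz map from $\Sigma\cup((\R/\Z)\times[-1,0])$ onto $\ov\Dd$ that has constant speed on the boundary.
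\end{proof}

\begin{lem}\label{l:disc}
Let $X$ be an oriented disc triangulated by unit equilateral triangles, with at most $K$ at each vertex. Give the triangles weights $a_T>0$ with sum $1$. Let $\gamma:\partial X\to\partial\Dd$ be an orientation-preserving bi-Lipschitz homeomorphism such that $a_T/K\le|\gamma'|\le K$ on every boundary edge that meets $T$. Then $\gamma$ extends to a bi-Lipschitz homeomorphism $v:X\to\ov\Dd$ with
\[
 |\nabla v|\le C,\qquad a_T/C\le\det\nabla v\le C\max_{T'\cap T\ne\emptyset}a_{T'}\quad\text{on each }T,
\]
where $C$ depends only on $K$.
\end{lem}

\begin{proof}
\emph{Step 1: two trees of cells.} For each vertex, edge or triangle $\sigma$ of $X$, let the \emph{cell} $H_\sigma$ be the closed star of its barycenter in the second barycentric subdivision. The cells are polygons that tile $X$. Two of them meet exactly when one simplex is a face of the other, and then they share an arc. Give $H_\sigma$ the weight $\max\{a_T:T\supset\sigma\}$.

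Choose a spanning tree of the graph of edge-adjacent triangles. Let $X_1$ be the union of the cells of all triangles and of the edges crossed by this tree. It is a disc in the interior of $X$. The remaining cells form an annulus. They belong to the vertices and the uncrossed edges, which form a connected graph whose only cycle is $\partial X$. Take a boundary edge $e$ with an endpoint $z$, and let $X_2$ be the annulus cut open along $H_z\cap H_e$.

Each $X_i$ consists of cells glued in the pattern of a tree, and within $X_i$ the gluing arcs of a cell are pairwise disjoint. Each $X_i$ has total weight in $[1/C,C]$, because $X_1$ contains the cells of all triangles and $X_2$ those of all vertices.

\smallskip
\emph{Step 2: each $X_i$ is a ribbon.} For a cell $H$ with $j$ gluing arcs, take a plane tree with $\max\{j,2\}$ leaves and all other vertices of degree $3$. Mark $j$ of the leaves. Cut the ribbon of this tree along the segments $\{x\}\times[0,1]$ for which $\chi(x)$ is a marked leaf. The result is a disc with $j$ disjoint marked boundary arcs. Map it onto $H$ by an orientation-preserving piecewise affine homeomorphism that takes the marked arcs to the gluing arcs at constant speed.

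For given $K$ there are finitely many cells with gluing arcs up to isometry, so these maps can be chosen $C$-bi-Lipschitz. Joining the trees at their marked leaves, we identify $X_i$ with a ribbon. Each edge of its tree receives the weight of its cell.

\smallskip
\emph{Step 3: boundary values.} Map $\partial X_1$ onto $\frac12\partial\Dd$, preserving orientation, with speed proportional to the sum of the weights of the two adjacent cells. Rotate so that the two ends of the cut are sent to the same ray. Map the cut at constant speed onto the radial segment between them.

In polar coordinates, the slit annulus is a fixed rectangle, hence bi-Lipschitz equivalent to $\ov\Dd$. On $\partial X_1$ and $\partial X_2$, the speed is at most $C$ and at least $1/C$ times the weight of the adjacent cell. So Lemma \ref{l:ribbon} applies to both pieces, and the two extensions fit together. Every cell that meets $T$ has weight between $a_T$ and $\max_{T'\cap T\neq\emptyset}a_{T'}$, which gives the estimates.
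\end{proof}

\begin{proof}[Proof of Proposition \ref{p:redraw}]
\emph{Step 1: a mesh in $O$ and tiles in $V$.} We use Whitney's construction. Let $\rho$ be a bounded, positive, $1$-Lipschitz function on an open set, not exceeding the distance to the complement. Take the maximal dyadic squares $Q$ in this set with $\diam Q\le\inf_Q\rho/100$. They satisfy $\diam Q>\rho/202$ on $Q$, so touching squares have side ratio at most $2$. Join the center of each square to all vertices on its boundary. This gives a locally finite triangulation with $c\rho\le\diam T\le\rho/100$ on each triangle $T$. Up to similarity it has finitely many vertex stars, from a universal list.

The triangulation of $O$ with $\rho=r$ is called the \emph{mesh}. Triangulate $V$ with $\rho=s$, and let the \emph{tiles} $S$ be the closed stars of its vertices $y_S$ in the barycentric subdivision. With $s_S=s(y_S)$ and an absolute constant $c_0$,
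\[
 B(y_S,c_0s_S)\subset S\subset\ov B(y_S,s_S/100),
\]
and $S$ is a $C$-bi-Lipschitz image of a disc of radius $s_S$. The boundaries of the tiles form a graph $\cG$ with straight edges and degrees $2$ and $3$. We subdivide each edge into $\ell$ equal edges, where the absolute constant $\ell$ is chosen below.

\smallskip
\emph{Step 2: a copy of $\cG$ in the mesh.} For an edge $e$ of $\cG$, let $I_e$ be its closed middle third. For a vertex $z$, let $Y_z$ be the union of the closed thirds that contain $z$. For any of these pieces $Y$, let $[Y]$ be the union of the edges of all mesh triangles that meet $h^{-1}(Y)$. It is a finite connected graph.

The image under $h$ of a mesh triangle has diameter at most $\kappa s$, while disjoint pieces have distance at least $cs/\ell$. Fix $\kappa\le1/\ell$ so small that $[Y]$ meets $[Y']$ if and only if $Y$ meets $Y'$.

For an edge $e$ with endpoints $z,z'$, choose a shortest path in $[I_e]$ from $[Y_z]$ to $[Y_{z'}]$. These paths are pairwise disjoint, and they meet the graphs $[Y_z]$ only at their endpoints. In each $[Y_z]$, join the two or three endpoints by a minimal subtree. The union of all paths and subtrees is homeomorphic to $\cG$; this is where we use that degrees are at most $3$. We obtain a continuous injection $f$ of $\cG$ into the edges of the mesh, taking vertices to vertices, with $f(e)\subset[Y_z]\cup[I_e]\cup[Y_{z'}]$. Hence $|h(f(y))-y|\le Cs(y)/\ell$, with $C$ independent of $\ell$. Choose $\ell$ so that
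\begin{equation}\label{close}
 |h\circ f-\id|\le c_0s_S/2\quad\text{on each }\partial S .
\end{equation}

\emph{Step 3: the faces.} By \eqref{close}, the Jordan curve $h\circ f|_{\partial S}$ is positively oriented, and the closed disc $S'$ that it bounds satisfies
\begin{equation}\label{Sprime}
 B(y_S,c_0s_S/2)\subset S'\subset\ov B(y_S,s_S/50).
\end{equation}
Let $y\in V\setminus h(f(\cG))$, and let $\Lambda$ be the union of the tiles that meet $\ov B(y,s(y))$. It contains every $S$ with $y\in S'$. Since interior edges cancel, the number of such $S$ is the winding number of $h\circ f|_{\partial\Lambda}$ about $y$. By \eqref{close}, this equals the winding number of $\partial\Lambda$, which is $1$.

So the discs $S'$ tile $V$, and the discs $X_S=h^{-1}(S')$ tile $O$. Each $X_S$ is a finite union of mesh triangles, with boundary $f(\partial S)$.

\smallskip
\emph{Step 4: weights.} For each mesh triangle pick $x_T\in T$, and set
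\[
 B_T=B(x_T,r(x_T)/4),\qquad a_T=|h(B_T)| .
\]
The discs $B_T$ have bounded overlap and contain $T$. If $T$ meets $X_S$, then $h(B_T)\subset B(y_S,Cs_S)$. With \eqref{Sprime} this gives
\begin{equation}\label{mass}
 cs_S^2\le\sum_{T\subset X_S}a_T\le\sum_{T\cap X_S\ne\emptyset}a_T\le Cs_S^2 .
\end{equation}
Moreover, if $x\in T$ and $T'$ meets $T$, then
\begin{equation}\label{balls}
 B(x,r(x)/8)\subset B_{T'}\subset B(x,r(x)/2).
\end{equation}

\emph{Step 5: the map.} For a mesh edge $\sigma$, put $a_\sigma=\max\{a_T:T\cap\sigma\ne\emptyset\}$. For each edge $e$ of $\cG$, let $v$ map the path $f(e)$ homeomorphically onto $e$ and agree with $f^{-1}$ at the ends. We take $v$ affine on each mesh edge $\sigma\subset f(e)$, with the length of $v(\sigma)$ proportional to $a_\sigma$. By \eqref{mass}, this length lies between $ca_\sigma/s_S$ and $Cs_S$ when $\sigma\subset\partial X_S$.

Identify each triangle of $X_S$ affinely with a unit equilateral one, identify $S$ with $\ov\Dd$, and normalize the weights. Then Lemma \ref{l:disc} applies with an absolute constant $K$. It extends $v$ to a bi-Lipschitz homeomorphism $X_S\to S$ with
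\[
 |\nabla v|\le\frac{Cs_S}{\diam T},\qquad \frac{a_T}C\le|T|\det\nabla v\le C\max_{T'\cap T\ne\emptyset}a_{T'}\qquad\text{on }T\subset X_S .
\]
These maps form a locally bi-Lipschitz homeomorphism $O\to V$. By \eqref{Sprime} we have $|v-h|\le s\circ h$, and \eqref{balls} gives \eqref{jac}.

Finally, $|\nabla v|\le C\,(s\circ h)/r$. This gives \eqref{grad} if $r(x)=s_0$. Suppose that $r=r(x)<s_0$. Since $h(B(x,r))\Subset V$, we have $B(x,r)\Subset O$, so equality holds in the diameter condition defining $r$. Thus $\diam h(B(x,r))\ge\kappa s(h(x))/2$, and \eqref{grad} follows again.
\end{proof}

\subsection{Density of regular embeddings}

We first turn \eqref{grad} and \eqref{jac} into an energy estimate.

\begin{lem}\label{l:energy}
In the setting of Proposition \ref{p:redraw}, let $K\subset O$ be measurable and $K^*=\bigcup_{x\in K}B(x,2r(x))$. Suppose that $u\in W^{1,p}(K^*)$ satisfies, for all $x\in K$ and $r=r(x)$,
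\[
 \diam h(B(x,r))\le r+\frac1r\int_{B(x,2r)}|\nabla u|,\qquad
 \frac12\int_B\det\nabla u\le|h(B)|\le2\int_B\det\nabla u
\]
for $B=B(x,r/8)$ and $B=B(x,r/2)$. Then $\int_KF(\nabla v)\le C\int_{K^*}F(\nabla u)$, where $C$ depends only on $p$ and $\psi$.
\end{lem}

\begin{proof}
By \eqref{grad}, $|\nabla v|\le C(1+\mathbf M(1_{K^*}|\nabla u|))$ on $K$, where $\mathbf M$ is the maximal operator. This bounds $\int_K|\nabla v|^p$.

By \eqref{jac}, $J_1/C\le\det\nabla v(x)\le CJ_2$, where $J_1$ and $J_2$ are the means of $\det\nabla u$ over the two discs. Convexity, ($\psi2$) and Jensen's inequality give
\[
 \psi(\det\nabla v(x))\le C\big(1+\psi(J_1)+\psi(J_2)\big)\le C\fint_{B(x,r(x)/2)}F(\nabla u).
\]
If $y\in B(x,r(x)/2)$, then $x\in B(y,r(y))$ and $r(x)\ge2r(y)/3$. Integration over $x\in K$ and Fubini's theorem finish the proof.
\end{proof}

Symmetry is handled by passing to the quotient. Put $q=q_n$. A symmetric map $u$ on a dilate of $P$ induces a map $\tilde u$ with $\tilde u\circ q=q\circ u$. If $\det\nabla u>0$ a.e., then $F(\nabla\tilde u)\circ q$ and $F(\nabla u)$ are comparable a.e. If $u$ is an embedding, then $\tilde u$ is an embedding that fixes $0$. Conversely, $q$ is an $n$-fold covering of $\R^2\setminus\{0\}$. So an embedding $\tilde u$ that fixes $0$ has exactly $n$ continuous lifts $R_\phi^ju$, and they are symmetric embeddings.

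\begin{prop}[Density]\label{p:density}
Let $D$ be a bounded simply connected domain and $D'\Subset D$ open. Let $u\in\cM(D)$ with $F(\nabla u)\in L^1(D)$. Then there are bi-Lipschitz embeddings $v_k$ of $D'$ that converge uniformly to $u$ and satisfy
\begin{equation}\label{noconc}
 \limsup_{k\to\infty}\int_KF(\nabla v_k)\le C\int_KF(\nabla u)
\end{equation}
for all compact $K\subset D'$. If $D$ and $D'$ are dilates of $P$ and $u$ is a locally uniform limit of symmetric embeddings, then the $v_k$ can be chosen symmetric.
\end{prop}

\begin{proof}
Let $h_j$ be embeddings that converge locally uniformly to $u$.

\smallskip
\emph{Step 1: areas converge.} Let $D_0$ be the set where $u$ is differentiable with positive Jacobian. By (C1) it has full measure. Let $B\Subset D$ be a disc. By degree, each $x\in B\cap D_0$ satisfies $u(x)\in h_j(B)$ for large $j$. Applied to disjoint discs, this shows that $u$ is injective on $D_0$. Fatou's lemma, uniform convergence and the area formula now give
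\[
 \int_B\det\nabla u=|u(B\cap D_0)|\le\liminf_j|h_j(B)|\le\limsup_j|h_j(B)|\le|u(\ov B)|\le\int_B\det\nabla u .
\]
By monotonicity in $B$, the convergence is uniform over compact families of discs.

\smallskip
\emph{Step 2: redrawing.} Choose a Jordan domain $D''$ with $D'\Subset D''\Subset D$, and let $2s_0<\dist(D',\partial D'')$. Extend $h_j|_{\ov{D''}}$ to a homeomorphism $h$ of $\R^2$ by the Schoenflies theorem. Apply Proposition \ref{p:redraw} with $O=V=\R^2$, so that $s\equiv s_0$.

By uniform continuity of $u$ on $\ov{D''}$, there is $r_0>0$ such that $r\ge r_0$ on $D'$ for all large $j$. By Step 1, uniform convergence and (C1), the hypotheses of Lemma \ref{l:energy} hold at all points of $D'$ once $j$ is large. Fix such a $j$ with $|h_j-u|\le s_0$ on $D''$. Then $|v-u|\le2s_0$ on $D'$, and $K^*$ lies in the $2s_0$-neighborhood of $K$. Letting $s_0\to0$ gives \eqref{noconc}.

\smallskip
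\emph{Step 3: symmetry.} Apply Step 2 to $\tilde u$ and $\tilde h_j$. Subtract from the resulting homeomorphism its value at $0$, and call the result $\tilde v$. With $\tilde h$ the extension of $\tilde h_j$, the homeomorphism $\tilde g=\tilde v\circ\tilde h^{-1}$ of $\R^2$ fixes $0$ and satisfies $|\tilde g-\id|\le2s_0$.

For $|y|>4s_0$, the segment from $q(y)$ to $\tilde g(q(y))$ lifts to a path from $y$ of length at most $2s_0$. The set of these $y$ is connected, so the endpoints are given by a single lift $g$ of $\tilde g$. For $|y|\le4s_0$ we have $|g(y)|\le6s_0$. Thus $|g-\id|\le10s_0$. Now $v=g\circ h_j$ is a symmetric lift of $\tilde v$ within $10s_0$ of $h_j$, and \eqref{noconc} carries over from the quotient.
\end{proof}

\begin{lem}[Smoothing]\label{l:smooth}
(a) Let $f$ be smooth near $x_0$, and let $\nabla f(x_0)$ and $B$ lie in a compact set $\mathcal K\subset\GL$. On arbitrarily small discs about $x_0$, one can replace $f$ by a diffeomorphism that equals $f$ near the boundary and $f(x_0)+B(x-x_0)$ near $x_0$. Its gradient lies in a compact subset of $\GL$ that depends only on $\mathcal K$.

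(b) Let $v$ be a bi-Lipschitz embedding of a neighborhood of a compact convex set. On a smaller neighborhood, $v$ is a uniform limit of smooth, uniformly bi-Lipschitz embeddings $v_j$ with $\nabla v_j\to\nabla v$ in measure. If the set is $\ov P$ and $v$ is symmetric, the $v_j$ can be chosen symmetric.
\end{lem}

\begin{proof}
(a) Interpolate between $f$ and its affine part with a cut-off function. On a small disc this is a $C^1$-small change. Then precompose with a rescaled copy of a compactly supported diffeomorphism that equals $\nabla f(x_0)^{-1}B$ near the origin. By the polar decomposition, such a diffeomorphism is obtained from the flows of two cut-off linear vector fields, with bounds depending only on $\mathcal K$.

(b) The first claim is (C3). In the symmetric case, apply (C3) to $\tilde v$. Translate the approximations so that they fix $0$, and use (a) on shrinking discs to make them the identity near $0$. Their lifts $v_j$ are smooth and symmetric, with gradients in a fixed compact subset of $\GL$. A subsequence converges uniformly to a lift of $\tilde v$, which is $v$ after multiplication by a power of $R_\phi$. The chain rule gives convergence of the gradients in measure.
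\end{proof}

\subsection{Gluing and relaxation}

\begin{lem}[Gluing]\label{l:glue}
Let $A\in\GL$, $0<\eta<\frac12$ and $N=\{1-\eta<|x|<1\}$. There is $\delta=\delta(A,\eta)>0$ with the following property. For every bi-Lipschitz embedding $u$ of $N$ with $|u(x)-Ax|\le\delta$, there is a bi-Lipschitz embedding $v$ of $N$ onto $u(N)$ which equals $u$ near $\partial N$, equals $Ax$ near the circle $|x|=1-\eta/2$, and satisfies
\[
 \int_NF(\nabla v)\le C_A\int_NF(\nabla u).
\]
The constant $C_A$ does not depend on $\eta$ or $u$.
\end{lem}

\begin{proof}
Replacing $u$ by $A^{-1}u$, we may assume that $A=I$. Set
\[
 N_j=\big\{x:\big||x|-(1-\eta/2)\big|<j\eta/16\big\},\qquad s_0=\eta/160,\qquad\delta'=\kappa s_0/100,
\]
so that $N=N_8$. If $\delta$ is small, (C2) on $N_4$ gives an embedding $h$ of $N$ onto $u(N)$ with $|h-\id|\le\delta'$, $h=\id$ on $N_3$, and $h=u$ outside $N_4$. We have no energy bound for $h$, but redrawing it will produce one.

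Apply Proposition \ref{p:redraw} with $V=N_6\setminus\ov N_1$ and $O=h^{-1}(V)$, and put $v=h$ outside $O$. Since $|v-h|\le s\circ h\to0$ at $\partial O$, the map $v$ is an embedding of $N$ onto $u(N)$. Outside $O$ it equals the identity on $\ov N_1$ and $u$ elsewhere. For $x\in O$ there are three cases.
\begin{itemize}
\item If $x\in N_2$, then $h=\id$ on $B(x,r(x))$. Hence $F(\nabla v(x))\le C$ by \eqref{grad} and \eqref{jac}.
\item If $x\in N_5\setminus N_2$, then $s\circ h=s_0$ on $B(x,s_0)$, and so $r(x)\ge\kappa s_0/4=25\delta'$. Since $B(x,\rho-\delta')\subset h(B(x,\rho))\subset B(x,\rho+\delta')$, we again get $F(\nabla v(x))\le C$.
\item If $x\notin N_5$, then $B(x,2r(x))\subset N\setminus N_4$, where $h=u$. By (C1), Lemma \ref{l:energy} applies with $K=O\setminus N_5$.
\end{itemize}
Since $F\ge1$, this proves the energy estimate.

As $u$ is bi-Lipschitz, \eqref{grad} and \eqref{jac} confine $\nabla v$ to a compact subset of $\GL$ in the third case too. Near $\partial O$ the map $h$ is Lipschitz, while $v-h$ is continuous, vanishes outside $O$ and has bounded gradient in $O$. So $v$ is Lipschitz across $\partial O$, and it is bi-Lipschitz by (C1).
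\end{proof}

Let $\ov W(A)$ be the infimum in \eqref{QW} over bi-Lipschitz embeddings only, with $\ov W=\infty$ outside $\GL$. Then $QW\le\ov W\le W$. Writing the competitors as $Aw$ with $w=\id$ on $\partial\Dd$ shows that $\ov W$ is upper semicontinuous on $\GL$, hence Borel. Part (a) below uses the blow-up method of \cite{FM}. The covering and composition in part (b) are in the spirit of \cite{CD}.

\begin{prop}[Relaxation]\label{p:relax}
Let $D$ be bounded and open. Let $v_k\in W^{1,p}(D)$ converge locally uniformly to a map $u\in W^{1,p}(D)$ that is differentiable a.e. Assume that a.e.\ $x$ with $\det\nabla u(x)>0$ has a neighborhood on which $v_k$ is bi-Lipschitz for all large $k$.
\begin{itemize}
\item[(a)] We have $\liminf_k\int_DW(\nabla v_k)\ge\int_D\ov W(\nabla u)$.
\item[(b)] Suppose that $F(\nabla u)\in L^1(D)$ and that \eqref{noconc} holds, with some constant, for all relatively closed $K\subset D$. Then for every $\tau>0$ there are bi-Lipschitz homeomorphisms $g_k$ of $D$, equal to the identity outside a compact set, such that $|g_k-\id|\le\tau$ and
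\[
 \limsup_k\int_DW(\nabla(v_k\circ g_k))\le\int_D\ov W(\nabla u)+\tau .
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $x$ be a point as in the assumption at which $u$ is differentiable, and let $A=\nabla u(x)$. Fix $\eta$. For all small $\rho$, and then for all large $k$, Lemma \ref{l:glue} applies to $(v_k(x+\rho\,\cdot)-u(x))/\rho$. We call this \emph{gluing in} $B=B(x,\rho)$, and we write $N_B=x+\rho N$.

\smallskip
(a) Pass to a subsequence along which the energies tend to their liminf, which we may assume finite, and $W(\nabla v_k)\,dx$ converges weakly$^*$ to a measure $\mu$ on $D$. Let $\theta$ be the density of the absolutely continuous part of $\mu$.

The Jacobians of $v_k$ are nonnegative and converge in distributions to $\det\nabla u$. So their integrals over discs $B\Subset D$ converge, and Jensen's inequality gives
\[
 \psi\Big(\fint_B\det\nabla u\Big)\le\liminf_k\fint_B\psi(\det\nabla v_k)\le C\Big(1+\frac{\mu(\ov B)}{|B|}\Big).
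\]
Shrinking $B$ shows that $\det\nabla u>0$ a.e.

Hence we can glue at a.e.\ $x$. The glued map, restricted to $B(x,(1-\eta/2)\rho)$, is a competitor for $\ov W(A)$ after translation and scaling. Letting $k\to\infty$, we get
\[
 (1-\eta/2)^2|B|\,\ov W(A)\le\mu(\ov B)+C_A\big(|N_B|+\mu(\ov{N_B})\big).
\]
Divide by $|B|$ and let $\rho\to0$. For a.e.\ $x$ this yields
\[
 (1-\eta/2)^2\,\ov W(A)\le\theta(x)+2\eta\,C_A(1+\theta(x)).
\]
Letting $\eta\to0$ and integrating over $D$ proves (a).

\smallskip
(b) Fix $\tau'>0$. Let $x$ also be a Lebesgue point of $F(\nabla u)$ and of $\ov W(\nabla u)$. Choose a competitor for $\ov W(A)$ that is optimal up to $\tau'$. Glue in $B$, and insert the rescaled competitor into $B(x,(1-\eta/2)\rho)$. This gives a bi-Lipschitz embedding $w_k$ of $B$ that equals $v_k$ near $\partial B$, and hence has the same image. By \eqref{noconc},
\[
 \limsup_k\int_BW(\nabla w_k)\le|B|\big(\ov W(A)+\tau'\big)+C_A\int_{N_B}F(\nabla u)\le\int_B\big(\ov W(\nabla u)+3\tau'\big),
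\]
if first $\eta$ and then $\rho$ is small, depending on $x$.

By Vitali's theorem, there are finitely many such discs, with disjoint closures in $D$ and diameters below $\tau$, whose complement $K$ in $D$ satisfies $\int_KF(\nabla u)\le\tau'$. Put $g_k=(v_k|_B)^{-1}\circ w_k$ on each disc and $g_k=\id$ on $K$. By \eqref{noconc}, $\limsup_k\int_KW(\nabla v_k)\le C\tau'$. Taking $\tau'$ small proves (b).
\end{proof}

\begin{lem}\label{l:QW}
We have $\ov W=QW$, and this is the largest quasiconvex function below $W$.
\end{lem}

\begin{proof}
We claim that every Lipschitz $w$ with $w(x)=Ax$ on $\partial\Dd$ satisfies
\begin{equation}\label{qc}
 \ov W(A)\le\fint_\Dd\ov W(\nabla w).
\end{equation}
We may assume that the right-hand side is finite. Then $F(\nabla w)\in L^1(\Dd)$ and $A\in\GL$. Extend $w$ by $Ax$. By (C4), Proposition \ref{p:density} provides embeddings $v_k\to w$ on $3\Dd$.

Apply Proposition \ref{p:relax}(b) on $\Dd$, and the rescaled Lemma \ref{l:glue} on the annulus $1<|x|<1/(1-\eta)$. For large $k$ we obtain a bi-Lipschitz embedding with boundary values $Ax$ on a disc containing $\Dd$. By \eqref{noconc}, its energy is at most $\int_\Dd\ov W(\nabla w)+2\tau+C_A\eta$. Letting $\tau,\eta\to0$ gives \eqref{qc}.

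So $\ov W$ is quasiconvex. Every quasiconvex function below $W$ is at most $QW$, and $QW\le\ov W$. Both claims follow.
\end{proof}

\section{Physical interpretation of Theorem \ref{thm}}\label{s:phys}

By Theorem \ref{thm}, $E$ has a minimizer and $\inf E_\e\to\min E$. Almost minimizers of $E_\e$ converge, along subsequences, to minimizers of $E$.

The constraint survives in the limit. If $E(U)<\infty$, then $\hat U$ has positive Jacobian a.e., and Step 1 in the proof of Proposition \ref{p:density} shows that it is injective on a set of full measure. Under the hypothesis of Theorem \ref{thm}(ii) it is also open, by (C5), and therefore injective. In that case the condition $\hat U\in\cM_\phi$ in the definition of $E$ just says that $\hat U$ is injective on $P$. For weaker singularities, injectivity almost everywhere is known to be too permissive \cite{AKM}, which is why we work with limits of embeddings.

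The disclination stores energy in the limit. Let $n\in\{5,7\}$, and let $W$ be given by \eqref{Wlattice} with $\Psi\ge0$ vanishing exactly at $1$. The potential $a\mapsto\inf_b(\Psi(b)+|a-b|)$ lies below $\Psi$ and is admissible in \cite{CvM}. Hence $\min E>0$ by \cite[Proposition 5.1]{CvM}.

The results of Section \ref{s:tech} also apply to planar bodies without defects. For the growth class ($W$), the next statement answers planar versions of the approximation problem in \cite{Ball01} and of the lower semicontinuity question behind \cite[Problem 1]{Ball02}.

\begin{prop}\label{p:planar}
Let $D\subset\R^2$ be a bounded convex domain and $2\le p<\infty$, and assume $(\psi1)$, $(\psi2)$ and $(W)$.
\begin{itemize}
\item[(a)] Let $u\in\cM(D)$ with $\psi(\det\nabla u)\in L^1(D)$. Then there are smooth diffeomorphisms $u_k$ of neighborhoods of $\ov D$ onto their images with $u_k\to u$ in $W^{1,p}(D)$ and $\psi(\det\nabla u_k)\to\psi(\det\nabla u)$ in $L^1(D)$.
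\item[(b)] The functional $\int_DQW(\nabla u)$ is sequentially weakly lower semicontinuous on $\cM(D)$. In particular, so is $\int_DW(\nabla u)$ if $W$ is quasiconvex.
\end{itemize}
\end{prop}

\begin{proof}
Let $u\in\cM(D)$ have finite energy. Dilate about a point of $D$, and apply Propositions \ref{p:density} and \ref{p:relax}(b) and Lemmas \ref{l:smooth}(b) and \ref{l:QW}. A diagonal argument gives smooth diffeomorphisms $u_k$ with
\begin{equation}\label{recovery}
 u_k\to u\ \text{ in }L^p(D),\qquad\limsup_k\int_DW(\nabla u_k)\le\int_DQW(\nabla u).
\end{equation}

For (a), take $W=F$. Both $\int|\nabla u_k|^p$ and $\int\psi(\det\nabla u_k)$ are lower semicontinuous along the sequence, the second by the Jensen argument in the proof of Proposition \ref{p:relax}(a). By \eqref{recovery}, each of them converges to its value at $u$. Uniform convexity gives $\nabla u_k\to\nabla u$ in $L^p$, and Scheff\'e's lemma gives the convergence in $L^1$.

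For (b), take a weakly convergent sequence of bounded energy. By \eqref{recovery}, we can replace its terms by smooth diffeomorphisms, with the same limit, whose $W$-energies exceed the original $QW$-energies by at most $o(1)$. They converge locally uniformly by (C1), and Proposition \ref{p:relax}(a) applies.
\end{proof}

\section{Future perspectives}\label{s:future}

Several cases are not settled here. For $E_\e^\loc$, our lower bound holds for every $\psi$ and $p\ge2$, but our upper bound uses (C5). When $p=2$ or the singularity is weak, a non-injective map of finite energy may collapse a curve and wind infinitely often around its image. We have no recovery sequence for such maps. We also do not treat potentials that violate ($\psi2$), such as $e^{1/a}$, or an injectivity constraint combined with a potential that stays bounded as $a\downarrow0$. Finally, our approximations do not preserve Dirichlet data, and Proposition \ref{p:redraw} depends on planar topology throughout.

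\appendix
\section{Appendix}

\begin{lem}\label{l:q2}
The gradients of the nodal interpolant of $q_2$ on the unit triangular lattice lie in a compact subset of $\GL$.
\end{lem}

\begin{proof}
The gradients are bounded because $q_2$ is Lipschitz. From $q_2(z)=z^2/|z|$ we find $|\partial q_2|-|\bar\partial q_2|=1$. The derivatives $\partial^2q_2$, $\partial\bar\partial q_2$ and $\bar\partial^2q_2$ all have modulus $3/(4|z|)$, so second directional derivatives are at most $3/|z|$.

Take a lattice triangle with center $z_0$ and distance $d\ge\sqrt3$ from the origin. Its vertices have distance $1/\sqrt3$ from $z_0$, so the first-order Taylor remainders there are at most $1/(2d)$. Write the affine interpolant of these remainders as $c+\alpha(z-z_0)+\beta\ov{(z-z_0)}$. Averaging its squared modulus over the vertices gives $(|\alpha|^2+|\beta|^2)/3\le1/(4d^2)$, so $|\alpha|+|\beta|\le1/\sqrt2$. On this triangle, the interpolant $I$ of $q_2$ thus satisfies $|\partial I|-|\bar\partial I|\ge1-1/\sqrt2$.

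The remaining triangles lie in the hexagon of side $2$ about the origin. Let $\varrho=e^{i\pi/3}$. Since $q_2(\varrho z)=\varrho^2q_2(z)$, it suffices to consider
\[
 (0,1,\varrho),\quad(1,2,1+\varrho),\quad(1,1+\varrho,\varrho),\quad(\varrho,1+\varrho,2\varrho).
\]
Their images are $(0,1,\varrho^2)$, $(1,2,\sqrt3\varrho)$, $(1,\sqrt3\varrho,\varrho^2)$ and $(\varrho^2,\sqrt3\varrho,2\varrho^2)$. All four are positively oriented.
\end{proof}

\begin{thebibliography}{AFGKK24}
\small
\bibitem[ABF+13]{ABFKKU} M.~J. Alam, T.~Biedl, S.~Felsner, M.~Kaufmann, S.~G. Kobourov and T.~Ueckerdt. Computing cartograms with optimal complexity. \emph{Discrete Comput. Geom.} 50, 2013.
\bibitem[AKM24]{AKM} S.~Almi, S.~Kr\"omer and A.~Molchanova. A new example for the Lavrentiev phenomenon in nonlinear elasticity. \emph{Z. Angew. Math. Phys.} 75, 2024.
\bibitem[AFG+24]{AFGKK} K.~Astala, D.~Faraco, A.~Guerra, A.~Koski and J.~Kristensen. Lower semicontinuity, Stoilow factorization and principal maps. arXiv:2401.16138.
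\bibitem[Bal81]{Ball81} J.~M. Ball. Global invertibility of Sobolev functions and the interpenetration of matter. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 88, 1981.
\bibitem[Bal01]{Ball01} J.~M. Ball. Singularities and computation of minimizers for variational problems. In \emph{Foundations of Computational Mathematics}, Cambridge Univ. Press, 2001.
\bibitem[Bal02]{Ball02} J.~M. Ball. Some open problems in elasticity. In \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002.
\bibitem[BHMR26]{BHMR} M.~Barchiesi, D.~Henao, C.~Mora-Corral and R.~Rodiac. A Lavrentiev phenomenon in the neo-Hookean model. arXiv:2603.22873.
\bibitem[BK15]{BKa} B.~Bene\v sov\'a and M.~Kampschulte. Gradient Young measures generated by quasiconformal maps in the plane. \emph{SIAM J. Math. Anal.} 47, 2015.
\bibitem[BK16]{BK} B.~Bene\v sov\'a and M.~Kru\v z\'\i k. Characterization of gradient Young measures generated by homeomorphisms in the plane. \emph{ESAIM Control Optim. Calc. Var.} 22, 2016.
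\bibitem[BG15]{BG} A.~Braides and M.~S. Gelli. Asymptotic analysis of microscopic impenetrability constraints for atomistic systems. arXiv:1505.02919.
\bibitem[CvM20]{CvM} P.~Cesana and P.~van Meurs. Discrete-to-continuum limits of planar disclinations. arXiv:2005.09879.
\bibitem[CD15]{CD} S.~Conti and G.~Dolzmann. On the theory of relaxation in nonlinear elasticity with constraints on the determinant. \emph{Arch. Ration. Mech. Anal.} 217, 2015.
\bibitem[DP14]{DP} S.~Daneri and A.~Pratelli. Smooth approximation of bi-Lipschitz orientation-preserving homeomorphisms. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31, 2014.
\bibitem[EK71]{EK} R.~D. Edwards and R.~C. Kirby. Deformations of spaces of imbeddings. \emph{Ann. of Math.} 93, 1971.
\bibitem[FM92]{FM} I.~Fonseca and S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23, 1992.
\bibitem[HK14]{HK} S.~Hencl and P.~Koskela. \emph{Lectures on Mappings of Finite Distortion}. Lecture Notes in Math. 2096, Springer, 2014.
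\bibitem[HP18]{HP} S.~Hencl and A.~Pratelli. Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms. \emph{J. Eur. Math. Soc.} 20, 2018.
\bibitem[IKO11]{IKO} T.~Iwaniec, L.~V. Kovalev and J.~Onninen. Diffeomorphic approximation of Sobolev homeomorphisms. \emph{Arch. Ration. Mech. Anal.} 201, 2011.
\bibitem[IO17]{IO} T.~Iwaniec and J.~Onninen. Limits of Sobolev homeomorphisms. \emph{J. Eur. Math. Soc.} 19, 2017.
\bibitem[I\v S93]{IS} T.~Iwaniec and V.~\v Sver\'ak. On mappings with integrable dilatation. \emph{Proc. Amer. Math. Soc.} 118, 1993.
\bibitem[KM18]{KM} R.~Kupferman and C.~Maor. Variational convergence of discrete geometrically-incompatible elastic models. \emph{Calc. Var. Partial Differential Equations} 57, 2018.
\bibitem[Ope26]{OAI} OpenAI. Strong diffeomorphic approximation in three dimensions for $1\le p\le2$, and for $p>2$. Two preprints, github.com/openai/math, 2026.
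\bibitem[You48]{Youngs} J.~W.~T. Youngs. Homeomorphic approximations to monotone mappings. \emph{Duke Math. J.} 15, 1948.
\end{thebibliography}

\end{document}
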